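# Inflation triggered by a Kalb-Ramond field in F(R) gravity, and the self-suppression of the field at large amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inflation in $F(R)$ gravity has been proposed as the reason why no Kalb-Ramond (KR) field is observed. That proposal assumes a weak field and a scalaron already on its plateau. We remove both assumptions for flat homogeneous universes, without a slow-roll approximation. A generic electric KR field of large amplitude lifts the scalaron onto the plateau, even from rest in its vacuum, and inflation with a graceful exit follows. In the Starobinsky model the number of e-foldings $\mathcal N$ is asymptotically proportional to $\rho_0^{2/9}$, where $\rho_0$ is the initial KR density, and the KR density fraction at the exit is of order $\mathcal N e^{-2\mathcal N}$. A stronger initial field therefore leaves a weaker remnant. We prove the corresponding law for all $F(R)$ models with an exponentially flat plateau. For the Starobinsky model we also give an explicit bound at finite amplitude, and we show that a large magnetic KR field instead prevents inflation.

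## I. Introduction

Closed strings contain a massless rank-two antisymmetric tensor, the Kalb-Ramond (KR) field [1]. It should couple with gravitational strength, yet no observation has revealed it. Higher-curvature gravity has been proposed as the explanation [2].

Elizalde, Odintsov, Paul and Sáez-Chillón Gómez [3] developed this idea in cosmology. They coupled the KR field to the Starobinsky model [4] and found that inflation dilutes it. Their solution is perturbative in the ratio of the KR density to the scale of the potential, which they restrict to at most about $0.004$. It uses the slow-roll approximation and starts with the scalaron far out on the plateau. Later work treated other functions $F(R)$ [5,6] and the era after reheating [7]. These studies assume an isotropic metric, which admits only the magnetic component $H_{123}$.

How the scalaron reaches the plateau is itself debated [8,9]. It can climb there if it is given a large velocity in the right direction [10], and additional supergravity fields can push it up [11]. The coupling to ordinary matter also pushes it upwards [7]. The no-hair theorems of Ref. [12] describe isotropization during inflation, but do not determine how much inflation a given field produces.

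The electric components $H_{0ij}$ require an anisotropic metric. Copeland, Lahiri and Wands [13] solved the diagonal case in string cosmology. Normann, Hervik, Ricciardone and Thorsrud [14] found attractors with a rotating field in Einstein gravity with a fluid. Neither system contains the scalaron potential.

Here we keep all components of the KR field and of a flat homogeneous metric, and let the amplitude be arbitrarily large. We show that the electric field produces the inflation that later suppresses it. If $H_0$ is the initial Hubble rate and $H_\Lambda$ the rate on the plateau, the Starobinsky model gives

$$
\mathcal N\sim \text{const}\times(H_0/H_\Lambda)^{4/9},\qquad \Omega_{\rm KR}^{\rm end}\asymp \mathcal N e^{-2\mathcal N}.
$$

The symbol $\asymp$ means that the ratio lies between two positive constants. To our knowledge these laws are new. The methods draw on the exponential-wall description of homogeneous cosmologies [15], on Hamiltonian monotone functions [16] and on Wald's argument [12].

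Section II fixes the class of models. Section III follows the solution from the initial time to the end of inflation. Section IV treats the Starobinsky model at finite amplitude, including the magnetic case, and Section V concludes.

## II. F(R) gravity and its scalar-tensor counterpart

We set $8\pi G=1$ and start from

$$
S=\int d^4x\sqrt{-g_J}\left[\tfrac12F(R)-\tfrac1{12}H_{\mu\nu\rho}H^{\mu\nu\rho}\right].
$$

With $\Phi=dF/dR=e^{\sigma}$ and $g=\Phi g_J$, this becomes

$$
S=\int d^4x\sqrt{-g}\left[\tfrac12R-\tfrac34(\partial\sigma)^2-V(\sigma)-\tfrac1{12}e^{\sigma}H_{\mu\nu\rho}H^{\mu\nu\rho}\right],\qquad V=\frac{R_J\Phi-F}{2\Phi^2}.
\tag{1}
$$

Our $\sigma$ has the opposite sign to that of Ref. [3]. We keep the factor $e^\sigma$ exactly, since it carries the force of the KR field on the scalaron.

Write $V_\sigma=dV/d\sigma$ and $\gamma=V_\sigma/V$. We assume:

- **(A1)** $V\in C^2(\mathbb R)$, $V\ge0$, $V(0)=0$, $V_{\sigma\sigma}(0)>0$, and $V_\sigma>0$ for $\sigma>0$.
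- **(A2)** As $\sigma\to\infty$, $V\to V_\infty=3H_\Lambda^2$ and $e^{\nu\sigma}\gamma\to b$, for some $b,\nu>0$.

Condition (A2) holds, for example, if $F=R^2/m^2+\beta R^{2-\nu}$ at large $R$, with $\beta>0$ and $0<\nu<2$. The Starobinsky model $F=R+R^2/m^2$ satisfies both conditions, with

$$
V=\frac{m^2}{8}(1-\Phi^{-1})^2,\qquad \gamma=\frac2{\Phi-1},\qquad b=2,\qquad \nu=1 .
\tag{2}
$$

Its scalaron mass is $M=m/\sqrt6=2H_\Lambda$.

All quantities below refer to the Einstein frame. The Jordan-frame number of e-foldings differs by half the change in $\sigma$, which will be $O(\ln\mathcal N)$.

## III. Kalb-Ramond field of large amplitude in F(R) gravity

### A. Cosmological field equations

Take $ds^2=-dt^2+g_{ij}(t)dx^idx^j$ with $g_{ij}$ arbitrary. Define

$$
K^i{}_j=\tfrac12g^{il}\dot g_{lj},\qquad \theta=3H={\rm tr}\,K>0,\qquad v=\sqrt{\det g_{ij}} .
$$

The KR equations give $H_{123}=Q$ and $ve^\sigma H^{0ij}=\varepsilon^{ijl}k_l$, with $Q$ and $k_l$ constant. The momentum constraint is $Qk_l=0$. The field is therefore either *magnetic*, with density $\rho=e^\sigma Q^2/2v^2$, or *electric*, with density $\rho=\frac12e^{-\sigma}g^{ij}k_ik_j$.

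In the electric case let $\mathbf n$ be the unit vector along $k$. The field equations are

$$
\dot K+\theta K=V\mathbb 1+2\rho\,\mathbf n\mathbf n^T,\qquad
\ddot\sigma+\theta\dot\sigma=\tfrac23(\rho-V_\sigma),\qquad
\tfrac12(\theta^2-{\rm tr}K^2)=\tfrac34\dot\sigma^2+V+\rho .
\tag{3}
$$

In the magnetic case the term $2\rho\,\mathbf n\mathbf n^T$ is absent, and $\rho$ changes sign in the scalaron equation. We treat the electric case until Section IV B.

We call data *generic* if $\mathbf n$, $K\mathbf n$ and $K^2\mathbf n$ are linearly independent. The remaining data form a closed set of measure zero, which includes all diagonal metrics. For generic data there is a rotating orthonormal frame in which $K$ is tridiagonal, with diagonal entries $H_i$ and off-diagonal entries $u_1,u_2>0$ (Appendix I). In that frame

$$
\begin{aligned}
\dot H_1+\theta H_1&=V+2\rho-2u_1^2, & \dot\rho&=-(2H_1+\dot\sigma)\rho,\\
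\dot H_2+\theta H_2&=V+2u_1^2-2u_2^2, & \dot u_1&=-(2H_2+H_3)u_1,\\
\dot H_3+\theta H_3&=V+2u_2^2, & \dot u_2&=-(H_1+2H_3)u_2 .
\end{aligned}
\tag{4}
$$

Let a prime denote $d/dN$, where $dN=H\,dt$, and introduce

$$
S_i=\frac{H_i}H-1,\quad x=\sigma',\quad \Omega=\frac\rho{3H^2},\quad W_a=\frac{u_a^2}{3H^2},\quad \Sigma^2=\frac16\sum_iS_i^2+W_1+W_2 .
$$

Here $\Omega$ is the KR density fraction and $\Sigma$ is the normalized shear, with $|S_1|\le2\Sigma$. The constraint and the trace of (3) give

$$
\Omega_V\equiv\frac V{3H^2}=1-\Sigma^2-\frac{x^2}4-\Omega,\qquad
\epsilon\equiv-\frac{H'}H=3-3\Omega_V-2\Omega .
\tag{5}
$$

Hence

$$
1-\Omega_V\le\epsilon\le3(1-\Omega_V).
\tag{6}
$$

Inflation means $\epsilon<1$. The evolution equations become

$$
\begin{aligned}
S_1'&=(\epsilon-3)S_1+4\Omega-6W_1, & W_1'&=2(\epsilon-3+S_1-S_2)W_1,\\
S_3'&=(\epsilon-3)S_3-2\Omega+6W_2, & W_2'&=2(\epsilon-3+S_2-S_3)W_2,\\
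x'&=(\epsilon-3)x+2\Omega+j, & \Omega'&=(2\epsilon-2-2S_1-x)\Omega,
\end{aligned}
\tag{7}
$$

where $S_2=-S_1-S_3$ and $j=-2V_\sigma/3H^2=-2\gamma\Omega_V$. We will use three consequences:

$$
\Sigma'\le(\epsilon-3)\Sigma+2\Omega,\qquad
x'=-\Omega_V(3x+2\gamma)+2\Omega(1-x),\qquad
\Omega_V'=(2\epsilon+\gamma x)\Omega_V .
\tag{8}
$$

The first follows from $(\Sigma^2)'=2(\epsilon-3)\Sigma^2+2\Omega S_1$.

By (5), the state $y=(S_1,S_3,x,\Omega,W_1,W_2)$ stays in a compact set, so solutions exist for all $N\ge0$. For $j=0$, Eqs. (7) form an autonomous polynomial system $y'=f(y)$. It describes a constant potential and satisfies $\Omega_V'=2\epsilon\Omega_V$.

### B. The scaling solution and its basin of attraction

We first study the invariant set $\Omega_V=0$, which governs the evolution at high density. Put

$$
X=(H_1,H_2,H_3,\dot\sigma),\qquad (U_0,U_1,U_2)=(\rho,u_1^2,u_2^2),\qquad U=\sum_aU_a .
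$$

Let $B$ be the symmetric bilinear form with

$$
B(X,X)=H_1H_2+H_1H_3+H_2H_3-\tfrac34\dot\sigma^2 .
$$

It has signature $(+,-,-,-)$. Define

$$
w_0=(2,0,0,\tfrac23),\qquad w_1=(-2,2,0,0),\qquad w_2=(0,-2,2,0).
$$

Equations (3) and (4) then read

$$
\frac{(vX)^{\cdot}}v=\sum_aU_aw_a+\left(V,V,V,-\tfrac23V_\sigma\right),\qquad
\frac{(v^2U_a)^{\cdot}}{v^2U_a}=2B(w_a,X),\qquad B(X,X)=U+V .
\tag{9}
$$

With the weights $(c_0,c_1,c_2)=(12,5,1)/18$ one finds

$$
p\equiv\sum_ac_aw_a=\tfrac19(7,4,1,4),\qquad B(p,w_a)=B(p,p)=\tfrac13 .
$$

For $V=0$ there is therefore an exact solution

$$
X=\frac pt,\qquad U_a=\frac{c_a}{3t^2},\qquad \Phi\propto t^{4/9}.
\tag{10}
$$

It corresponds to the fixed point

$$
y_*:\quad (S_1,S_3,x,\Omega,W_1,W_2)=\left(\tfrac34,-\tfrac34,1,\tfrac38,\tfrac5{32},\tfrac1{32}\right),\qquad \epsilon=\tfrac94 .
$$

To find its basin of attraction, define

$$
L=2B(p,X)=\tfrac19(5H_1+8H_2+11H_3-6\dot\sigma),\qquad G=\prod_a(U_a/c_a)^{c_a}\le U .
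$$

The vector $p$ is timelike, and $X$ lies in the same half of the closed cone of $B$. Thus $L/H$ lies between two positive constants. For any $V$, Eq. (9) gives

$$
(vL)^{\cdot}=v\left(\tfrac23U+\tfrac83V+\tfrac49V_\sigma\right),\qquad (\ln v^2G)^{\cdot}=L .
\tag{11}
$$

Now set $V=0$. The form $\langle\cdot,\cdot\rangle=-B$ is Euclidean on the subspace orthogonal to $p$. That subspace contains $\mu_a=w_a-p$ and $Y=X/L-\frac32p$. Because the $w_a$ are independent, the only linear relation among the $\mu_a$ is $\sum c_a\mu_a=0$.

Let $q_a=\ln(U_a/c_aG)$, so that $\sum c_aq_a=0$, and let $Z=\sum c_ae^{q_a}\ge1$. The constraint becomes $U/L^2=\frac34-|Y|^2$. The pairs $(q,Y)$ with $|Y|^2<\frac34$ are thus smooth coordinates on the generic part of $\Omega_V=0$, with $y_*$ at the origin. In the time $d\zeta=L\,dt$, Eqs. (9) and (11) give

$$
\frac{dq_a}{d\zeta}=-2\langle\mu_a,Y\rangle,\qquad
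\frac{dY}{d\zeta}=\left(\tfrac34-|Y|^2\right)\left[\frac1Z\sum_ac_ae^{q_a}\mu_a-\tfrac23Y\right].
$$

Direct differentiation shows that

$$
\mathcal E=\ln Z-\ln\left(1-\tfrac43|Y|^2\right)\qquad\text{obeys}\qquad \frac{d\mathcal E}{d\zeta}=-\tfrac43|Y|^2 .
$$

The sublevel sets of $\mathcal E$ are compact: $Z$ bounds each $q_a$ from above, and $\sum c_aq_a=0$ then bounds each from below. An orbit with $Y\equiv0$ has $\sum c_ae^{q_a}\mu_a=0$, which forces $q=0$. By LaSalle's invariance principle, every generic orbit converges to $y_*$.

The linearized system is

$$
\frac{dq_a}{d\zeta}=-2\langle\mu_a,Y\rangle,\qquad \frac{dY}{d\zeta}=\tfrac34\sum_ac_aq_a\mu_a-\tfrac12Y .
$$

Along it, $\frac12\sum c_aq_a^2+\frac43|Y|^2$ has derivative $-\frac43|Y|^2$. The same argument shows that all its solutions decay, so its five eigenvalues have negative real part. The sixth eigenvalue of $f$ at $y_*$ belongs to $\Omega_V$ and equals $2\epsilon=\frac92$. We have proved the following.

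**Lemma.** *Every generic orbit with $\Omega_V=0$ converges exponentially to $y_*$. This point is a hyperbolic saddle of $f$ with a one-dimensional unstable manifold.*

Let $y_u$ be the unique unstable orbit with $\Omega_V>0$. By (6), it satisfies $\Omega_V'\ge2\Omega_V(1-\Omega_V)$. Hence $1-\Omega_V=O(e^{-2N})$ at late times, and $y_u$ ends in de Sitter space.

The quantity

$$
\chi=\sigma+\tfrac49\ln H,\qquad \chi'=x-\tfrac49\epsilon,
$$

has zero derivative both at $y_*$ and in de Sitter space. We can therefore define two finite positive numbers,

$$
A=\exp\left[\sigma_0+\int_0^\infty\!\left(x-\tfrac49\epsilon\right)dN\right],\qquad
c_*=\exp\int_{-\infty}^{\infty}\!\left(x-\tfrac49\epsilon\right)dN .
\tag{12}
$$

The first integral is taken along the $\Omega_V=0$ orbit through a generic point $y_0$, and the second along $y_u$. Thus $A$ depends only on $(y_0,\sigma_0)$, while $c_*$ is a pure number independent of $F$ and of the data.

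### C. Beginning of inflation

Consider a family of initial data such that

$$
\lambda\equiv H_0/H_\Lambda\to\infty,\qquad y(0)\to y_0,\qquad \sigma(0)\to\sigma_0,\qquad \Omega W_1W_2>0\ \text{ at }y_0 .
\tag{13}
$$

The initial KR density is then $\rho_0\asymp\lambda^2V_\infty$. One example is obtained by placing the scalaron at rest at $\sigma=0$ and rescaling any generic pair $(K,k)$ by a common factor. Below, $o(1)$ refers to $\lambda\to\infty$, and constants do not depend on $\lambda$. We put $h=H_\Lambda^2/H^2$, so that $h'=2\epsilon h$.

*Approach to the scaling solution.* On a fixed interval $[0,N_1]$ we have $|x|\le2$ and $H\ge H_0e^{-3N_1}$, so $j\to0$ uniformly. The solution therefore converges on this interval to the orbit of $f$ through $y_0$. On that orbit $\epsilon=3-2\Omega>1$, so there is no inflation yet. By the Lemma, we can take $N_1$ so large that $y(N_1)$ is as close to $y_*$ as we wish and $\sigma(N_1)>0$.

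*The climb.* Near $y_*$ use coordinates $(z,\Omega_V)$, where $z\in\mathbb R^5$ vanishes at $y_*$. For $\sigma\ge0$ we have $\Omega_V\le h$ and $|j|\le Ch$. By the Lemma, there are a Euclidean norm and constants $r,\alpha>0$ such that

$$
|z|'\le-\alpha|z|+Ch,\qquad x\ge\tfrac12,\qquad \epsilon\ge2
$$

whenever $|z|\le r$, $h\le r$ and $\sigma\ge0$.

Fix $\delta\le r$ with $C\delta/\alpha<r/2$, take $|z(N_1)|<r/2$, and let $N_\delta$ be the time at which $h=\delta$. Since $h$ increases,

$$
|z(N)|\le|z(N_1)|\,e^{-\alpha(N-N_1)}+\frac C\alpha h(N).
\tag{14}
$$

The solution thus stays in the stated region on all of $[N_1,N_\delta]$. Because $\epsilon\le3$ and $h(N_1)\to0$, we have $N_\delta-N_1\to\infty$, and hence $\sigma(N_\delta)\to\infty$. Finally, $\chi'=O(|z|+h)$ and $h'\ge4h$ give

$$
|\chi(N)-\chi(N_1)|\le C\big(|z(N_1)|+h(N)\big),\qquad N_1\le N\le N_\delta .
\tag{15}
$$

*Arrival on the plateau.* Shift the origin of time to $N_\delta$. On any bounded interval, $\sigma\to\infty$ and $h$ is bounded. By (A2), $j\to0$ and $\Omega_V-h\to0$ there.

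By compactness, every subsequence has a further subsequence converging to a complete orbit of $f$ with $\Omega_V=\delta$ at time zero. By (14) and $h'\ge4h$, this orbit tends to $y_*$ in the past, so it is $y_u$. The limit is unique, and hence the whole family converges to $y_u$ on bounded intervals.

Now fix a small $\eta>0$. Choose $N_1$ and $n_2$ large, and put $N_2=N_\delta+n_2$. Split $[0,N_2]$ at $N_1$ and at $N_\delta-n_2$. For large $\lambda$, the changes of $\chi$ on the three pieces are:

- $\ln A-\sigma_0+O(\eta)$ on the first, by (12);
- $O(\eta)$ on the second, by (15) and $h(N_\delta-n_2)\le\delta e^{-4n_2}$;
- $\ln c_*+O(\eta)$ on the third, by (12).

Since $y_u$ tends to de Sitter space, we may also require $H(N_2)=H_\Lambda(1+O(\eta))$ and

$$
\Sigma\le\eta,\qquad |x|\le\eta,\qquad \Omega\le\eta/2
\tag{16}
$$

at $N_2$. Writing $\sigma_2=\sigma(N_2)$, we obtain

$$
e^{\sigma_2}=c_*A\,\lambda^{4/9}\,(1+O(\eta)).
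\tag{17}
$$

Inflation has begun between $N_\delta$ and $N_2$. Note also that $\Omega(N_2)$ has a positive limit, since $\Omega>0$ along $y_u$.

### D. End of inflation and number of e-foldings

Choose $\sigma_\eta>0$ such that $\gamma\le\eta/4$ and $|e^{\nu\sigma}\gamma-b|\le\eta$ for $\sigma\ge\sigma_\eta$. Let $n=N-N_2$. In the region (16) we have $\epsilon=O(\eta)$. As long as $\sigma\ge\sigma_\eta$, Eqs. (7) and (8) therefore give

$$
\Omega'\le-\tfrac32\Omega,\qquad \Sigma'\le-2\Sigma+2\Omega,\qquad |x|'\le-2|x|+2\Omega+\tfrac12\eta .
$$

So (16) is preserved, inflation continues, and $\Omega,\Sigma\le\eta e^{-n}$.

Put $E=e^{\nu\sigma}$, $E_2=e^{\nu\sigma_2}$ and $d=Ex+\frac23b$. Then

$$
(\Omega E)'\le-\Omega E,\qquad d'=-(3-\epsilon-\nu x)\,d+2\Omega E+O(\eta),\qquad E'=\nu\left(d-\tfrac23b\right).
$$

Integrating these in turn, with constants independent of $\eta$, gives

$$
|d|\le C(1+\eta E_2)e^{-n}+C\eta,\qquad
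E=E_2-\tfrac23b\nu\,n+O(1+\eta E_2+\eta n).
\tag{18}
$$

As $E_2\to\infty$, the scalaron reaches $\sigma_\eta$ at

$$
n_3=\frac{3E_2}{2b\nu}\,(1+O(\eta)).
\tag{19}
$$

At that moment $\Omega$ and $\Sigma$ are $o(1)$, and (18) gives $x\le-\frac b3e^{-\nu\sigma_\eta}$.

It remains to prove the exit. By (A1), $\gamma$ has a positive infimum $\gamma_0$ on $(0,\sigma_\eta]$. Let

$$
x_1=\min\left\{\tfrac12,\ \tfrac13\gamma_0,\ \tfrac b3e^{-\nu\sigma_\eta}\right\}.
$$

The bounds $(\ln\Omega)'\le10$ and $\Sigma'\le2\Omega$ hold at all times. Thus $\Omega$ and $\Sigma$ remain $o(1)$ during the next $\sigma_\eta/x_1$ e-foldings.

If $x=-x_1$ and $\sigma>0$ during this period, then $\Omega_V\ge\frac12$ by (5), and (8) gives $x'\le-\gamma_0/2+o(1)<0$. So $x\le-x_1$ persists, and $\sigma$ reaches zero within $\sigma_\eta/x_1$ e-foldings. At that point $\epsilon=3-2\Omega>1$, so inflation has ended.

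The inflationary stage containing $N_2$ therefore lasts $\mathcal N=n_3+O(1)$ e-foldings. Since $\eta$ is arbitrary, (17) and (19) determine $\mathcal N$ to leading order.

### E. Suppression of the Kalb-Ramond field

Keep $\eta$ fixed. From $N_2$ to the exit we have $H\asymp H_\Lambda$, and $\int|S_1|\,dN$ is bounded. Integrating $\rho'=-(2+2S_1+x)\rho$ gives

$$
\Omega\asymp e^{\sigma_2-\sigma}e^{-2n}\asymp\lambda^{4/9}e^{-\sigma}e^{-2n}.
\tag{20}
$$

At the exit, $0\le\sigma\le\sigma_\eta$ and $n=\mathcal N+O(1)$. For the shear, (7) and (8) give

$$
(\Sigma/\Omega)'\le(-1-\epsilon+2S_1+x)\,\Sigma/\Omega+2 .
$$

The bracket is below $-\frac12$ in the region (16), and it is bounded during the final bounded interval. Hence $\Sigma\le C\Omega$ up to the exit. This completes the proof of the main result.

**Theorem 1.** *Let $F(R)$ satisfy (A1) and (A2), and consider electric initial data as in (13). For all sufficiently large $\lambda$, the solution undergoes an uninterrupted stage of inflation lasting*

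$$
\mathcal N=\frac{3}{2b\nu}\,(c_*A)^{\nu}\,\lambda^{4\nu/9}\,(1+o(1))
\tag{21}
$$

*e-foldings, with $A$ and $c_*$ given by (12). Inflation ends, and the scalaron reaches its minimum a bounded number of e-foldings later. At the end of inflation,*

$$
\Omega\asymp\lambda^{4/9}e^{-2\mathcal N},\qquad \Sigma\le C\,\Omega .
\tag{22}
$$

In terms of the initial KR density, $-\ln\Omega$ at the exit grows as $\rho_0^{2\nu/9}$. The initial position and velocity of the scalaron affect only the prefactor $A$, even if the scalaron initially moves away from the plateau.

The result also settles the background on which perturbations are generated. At $N_*$ e-foldings before the exit, (20) bounds both the KR fraction and the shear by $C\lambda^{4/9}e^{-2(\mathcal N-N_*)}$. For fixed $N_*$ and large $\lambda$, the background is that of pure $F(R)$ inflation. The standard slow-roll formulas [17] then give $n_s\simeq1-2/N_*$ and $r\simeq12/N_*^2$ for the Starobinsky model.

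## IV. The Starobinsky model at finite amplitude

### A. An explicit lower bound on the number of e-foldings

We now take the potential (2) and generic electric data with $\sigma_0\ge0$, $x_0\ge0$ and $H_0\ge M$. No limit is taken. Define, from the initial data,

$$
\Gamma=432\,\Omega^3W_1^2W_2,\qquad
s=\sqrt{1-\frac{4G}{3L^2}},\qquad
T=\max(1-x_0,0)\,\frac{6H_0}{L}\,\frac{{\rm artanh}\,s}{s},
$$

$$
\Phi_1=\Phi_0\,\Gamma^{1/27}e^{-8T/27}\left(\frac{H_0}M\right)^{4/9}-\frac49 .
\tag{23}
$$

We first show that $\Phi\ge\Phi_1$ when $h$ reaches $\frac12$.

Until then $\sigma$ stays positive. Indeed, for $\sigma\ge0$ we have $j\ge-4h\sigma$. Wherever $x+2h\sigma=0$, it follows that

$$
(x+2h\sigma)'\ge2\Omega+h\sigma(2+2\epsilon-4h)>0 .
$$

So $\sigma'\ge-2h\sigma$ is preserved. In particular $\Omega_V\le h$, and (6) gives $h'\ge2h(1-h)$.

Next, Eqs. (4) imply that $\rho^3u_1^4u_2^2\,v^8e^{3\sigma}$ is exactly conserved. With $\psi=\ln v-3\sigma$, this says that

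$$
\Phi^{27}e^{8\psi}\rho^3u_1^4u_2^2=\text{const}.
$$

The arithmetic-geometric mean inequality gives $\rho^3u_1^4u_2^2\le U^6/432$, and the constraint gives $U\le3H^2(1-\Omega_V)$. Therefore

$$
\Phi\ge\Phi_0\,\Gamma^{1/27}e^{-8\Delta\psi/27}\left[\frac{H_0^2}{H^2(1-\Omega_V)}\right]^{2/9},
\tag{24}
$$

where $\Delta\psi$ is the change in $\psi$ since the initial time.

To bound $\Delta\psi$, note that

$$
(v\dot\psi)^{\cdot}=v(3V+2V_\sigma)=vV_\infty(3-2\Phi^{-1}-\Phi^{-2})\le3vV_\infty .
$$

Since $\theta$ decreases, $\int v\,dt\le v/\theta$. With $\tau=\int dt/v$, we obtain

$$
\Delta\psi\le3v_0H_0(1-x_0)\,\tau+3\int h\,dN,\qquad \int h\,dN\le\int_0^{1/2}\frac{dh}{2(1-h)}=\tfrac12\ln2 .
$$

To bound $\tau$, put $\ell=vL$ and $\mathcal G=v^2G$. As $V_\sigma\ge0$, Eq. (11) gives $d\ell/d\tau\ge\frac23\mathcal G$ and $d\ln\mathcal G/d\tau=\ell$. So $\ell^2-\frac43\mathcal G$ does not decrease. Using $\xi=\ln(\mathcal G/\mathcal G_0)$ as the variable of integration,

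$$
\tau\le\frac1{\ell_0}\int_0^\infty\frac{d\xi}{\sqrt{s^2+(1-s^2)e^\xi}}=\frac2{\ell_0}\frac{{\rm artanh}\,s}s .
$$

Hence $\Delta\psi\le T+\frac32\ln2$.

At $h=\frac12$ we have $H^2(1-\Omega_V)\le\frac14M^2(1+2/\Phi)$. Inserting this in (24) and using $\Phi(1+2/\Phi)^{2/9}\le\Phi+\frac49$ proves $\Phi\ge\Phi_1$.

We now bound the speed of the descent. For $\sigma>0$, the function $\gamma$ is positive and decreasing. By (8), the derivative of $x+\frac23\gamma$ is positive wherever this quantity vanishes, so it stays positive. Consequently

$$
(\Phi-\ln\Phi)'\ge-\tfrac43,\qquad \Omega_V'\ge\left[2(1-\Omega_V)-\tfrac23\gamma^2\right]\Omega_V .
\tag{25}
$$

Suppose $\Phi_1\ge10$. Then $\Omega_V>0.4$ at $h=\frac12$, and $\Phi>8$ during the following e-folding. In that period (25) gives $\Omega_V'>0.4$ for $0.4\le\Omega_V\le\frac23$. So $\Omega_V$ exceeds $\frac23$ within one e-folding. By (25) it stays above $\frac23$ while $\Phi>3$, and (6) then gives $\epsilon<1$. The first inequality in (25) bounds the time needed to reach $\Phi=3$, with the following result.

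**Theorem 2.** *In the Starobinsky model, take generic electric data with $\sigma_0\ge0$, $\dot\sigma_0\ge0$ and $H_0\ge M$. If $\Phi_1\ge10$, the solution inflates without interruption for*

$$
\mathcal N\ge\frac34\left(\Phi_1-3-\ln\frac{\Phi_1}3\right)-1
\tag{26}
$$

*e-foldings.*

Table I evaluates this bound for the usual value $M=1.3\times10^{-5}$ [18]. Both examples start at $\sigma_0=0$, where the potential vanishes.

| Initial data | $\Gamma^{1/27}$ | $T$ | $\Phi_1$ | Guaranteed $\mathcal N$ |
|---|---|---|---|---|
| Scaling solution (10) | $0.861$ | $0$ | $93.4$ | $>64$ |
| $\dot\sigma_0=0$, $H_i=H_0$, $\rho:u_1^2:u_2^2=12:5:1$ | $0.978$ | $2.71$ | $47.4$ | $>30$ |

*Table I. Lower bounds from (26) for $H_0=0.5$ in reduced Planck units.*

The scaling data with $\sigma_0=0$ have $A=1$. Comparing (26) with (21) for these data shows that $c_*>0.63$.

### B. The magnetic Kalb-Ramond field

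The component studied in Ref. [3] pushes the scalaron in the opposite direction. For any flux and any shear, the magnetic equations give

$$
\ddot\sigma+\theta\dot\sigma=-\tfrac23(\rho+V_\sigma),\qquad \epsilon=3(1-\Omega_V),\qquad x'=-\Omega_V(3x+2\gamma)-2\Omega .
\tag{27}
$$

The constraint implies $\theta\ge\frac32|\dot\sigma|$. Whenever $\dot\sigma\ge0$, it follows that

$$
\frac d{dt}\left[\frac34\Phi^3\dot\sigma^2+\frac{m^2}8(\Phi-1)^2\right]\le0 .
$$

A rising phase that starts from rest with $0<\Phi\le2$ therefore keeps $|\Phi-1|\le1$. The solution is analytic, so it splits into successive monotone phases. Hence, once $\Phi\le2$ and $\dot\sigma\le0$, we have $\Phi\le2$ forever, and so $|\gamma|\ge2$.

During an accelerated stage $\Omega_V>\frac23$. Thus $\sigma$ has a fixed sign and $\frac14x^2+\Omega<\frac13$. Put $\tilde x=-x\,{\rm sgn}\,\sigma$, so that $|\tilde x|<2/\sqrt3$. Equation (27) gives

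$$
\tilde x'\ge\tfrac23(4-3\tilde x)-2\left(\tfrac13-\tfrac14\tilde x^2\right)=\tfrac12(2-\tilde x)^2 .
$$

The stage therefore lasts at most

$$
\int_{-2/\sqrt3}^{2/\sqrt3}\frac{2\,d\tilde x}{(2-\tilde x)^2}=\sqrt3
$$

e-foldings.

Finally, let $H_0\to\infty$ while the normalized data and $\sigma_0$ converge, with $\Omega>0$ in the limit. The limiting flow has $\epsilon=3$, constant $\Sigma$ and $x'=-2\Omega$. Hence $x\to-2\sqrt{1-\Sigma^2}<0$, and the flow reaches $\Phi<2$ with $x<0$ at finite $N$. By continuous dependence, the full solution does the same for large $H_0$, without accelerating on the way.

**Theorem 3.** *In the Starobinsky model with a magnetic KR field, suppose that $\Phi\le2$ and $\dot\sigma\le0$ at some time. Then no later accelerated stage exceeds $\sqrt3$ e-foldings. In the large-amplitude limit just described, this bound holds for every accelerated stage after the initial time, for any $\sigma_0$.*

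## V. Conclusions

The suppression of the KR field by $F(R)$ inflation needs neither a weak field nor a scalaron prepared on the plateau. A generic electric field drives the universe to the scaling solution (10), on which $dF/dR$ grows as $t^{4/9}$. The climb stops when the density falls to that of the plateau. The resulting inflation has the duration (21), ends gracefully, and leaves the remnant (22). In the Starobinsky model a large magnetic field has the opposite effect and prevents sustained inflation.

These results concern classical, flat, homogeneous solutions with no other matter. Radiation, spatial curvature and inhomogeneities can grow in importance during the decelerating climb, and we have not controlled them. The non-generic electric data and the five-dimensional model of Ref. [3] are also not covered. For the observed scalaron mass, our explicit bound guarantees sixty e-foldings only for initial densities near the Planck scale, where the classical equations are at the limit of their validity.

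After inflation the electric density redshifts roughly like spatial curvature, so its fraction can grow again. Within the model, the bound $(\ln\Omega)'\le10$ shows that it still tends to zero as $\lambda\to\infty$ after any fixed number of further e-foldings. The decay of the scalaron into massless quanta is a separate source of dark radiation [18], which the mechanism found here does not remove.

## Appendix I

In a Fermi-propagated orthonormal frame, $K$ is a symmetric matrix obeying the first equation in (3). The components of $k$ obey $\dot k=-Kk$, so

$$
\dot{\mathbf n}=-K\mathbf n+(\mathbf n^TK\mathbf n)\,\mathbf n,\qquad \dot\rho=-(2\,\mathbf n^TK\mathbf n+\dot\sigma)\rho .
$$

At the initial time, apply the Gram-Schmidt process to $\mathbf n,K\mathbf n,K^2\mathbf n$. This gives a frame $e_a$ with $e_1=\mathbf n$, in which $K$ is tridiagonal and $u_1,u_2>0$.

Solve (4) and the scalaron equation with these data. Evolve the frame by $\dot e_a=\sum_bO_{ab}e_b$, where $O$ is antisymmetric with $O_{12}=-u_1$, $O_{23}=-u_2$ and $O_{13}=0$. The equation for $e_1$ is then the equation for $\mathbf n$.

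In this rotating frame, the equation for $K$ acquires the term $[O,K]$ on its right-hand side. For tridiagonal $K$,

$$
[O,K]_{11}=-2u_1^2,\qquad [O,K]_{22}=2u_1^2-2u_2^2,\qquad [O,K]_{33}=2u_2^2,
$$

$$
[O,K]_{12}=(H_1-H_2)u_1,\qquad [O,K]_{23}=(H_2-H_3)u_2,\qquad [O,K]_{13}=0 .
$$

The matrix equation thus reduces exactly to (4). By uniqueness, the solution constructed in this way is the solution of (3). Equations (4) also show that $u_1$ and $u_2$ stay positive.
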